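\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=3cm, vmargin={3.5cm, 3.5cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\dm}{\,{\rm d}m}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Notes on the de Leeuw--Rudin theorem. \\
Functions with infinitely many spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function $f$ is an extreme point of the unit ball of $H^\infty$ exactly when
$\log(1-|f|)$ is not integrable. Dyakonov asked for which sets $\La$ this
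criterion survives in the subspace of functions with spectrum in $\La$, and
suggested that it should survive when the complement of $\La$ is sparse enough.
We give a necessary and sufficient condition within a class of sets that includes
every set with complement of density zero. It shows that no bound on the counting
function of the complement suffices, and that Hadamard lacunarity is the exact
threshold among gap conditions. The criterion does survive if the complement is a
$\La(1)$-set, or if $\La$ contains the non-negative differences of a set of positive
density.
\end{abstract}

\section{Introduction}

Let $m$ be the normalized Lebesgue measure on the unit circle $\bT$, and let
$\spec f=\{k\in\bZ\colon \widehat f(k)\ne 0\}$. Given a non-empty set
$\La\subset\bZ_+=\{0,1,2,\ldots\}$, put
\[
H^\infty(\La)=\{f\in L^\infty(\bT)\colon \spec f\subset\La\}.
\]
We call $\Ga=\bZ_+\setminus\La$ the set of gaps. When there are no gaps, we get the
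Hardy space $H^\infty$, and a function of norm one is an extreme point of its unit
ball if and only if
\begin{equation}\label{eq:log}
\int_\bT \log(1-|f|)\dm=-\infty .
\end{equation}
This classical result can be found in de Leeuw and Rudin~\cite[Section~V]{dLR} and
in~\cite[Chapter~9]{Hoffman}. Condition~\eqref{eq:log} remains sufficient in every
subspace $H^\infty(\La)$. We say that $\La$ is a {\em de Leeuw--Rudin set} if it also
remains necessary, that is, if every extreme point of the unit ball of
$H^\infty(\La)$ satisfies~\eqref{eq:log}.

The following question was raised by Dyakonov~\cite[Section~2]{D1}; see~\cite{D2}
for a survey of related problems.

\begin{question}\label{quest}
Describe the de Leeuw--Rudin sets. Is it enough that the set of gaps be suitably
sparse?
\end{question}

\noindent Dyakonov proved that $\La$ is a de Leeuw--Rudin set when $\Ga$ is finite.
His proof is a dimension count, which is not available for infinite $\Ga$.
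He also observed that $2\bZ_+$ is a de Leeuw--Rudin set, expressed the feeling that
all such sets should be thick in some sense, and asked which arithmetic properties
of $\La$, if any, matter when $\La$ and $\Ga$ are both infinite. We know of no
further results on Question~\ref{quest}.

Our main observation is that the answer is governed by a weak form of Jensen's
inequality. If a trigonometric polynomial $P$ has no positive frequencies, then
$\log|\widehat P(0)|\le\int_\bT\log^+|P|\dm$. We allow $P$ to have frequencies in the
gaps as well, and ask whether something is left of this bound:

\medskip\noindent
(J)\quad {\em There exist $n\in\La$, $\eps>0$ and $C>0$ such that, for every
trigonometric polynomial $P$ with $\spec P\cap\La\subset\{n\}$,}
\[
\int_\bT\log^+|P|\dm\le\eps \quad\Longrightarrow\quad |\widehat P(n)|\le C .
\]

\noindent In Theorem~\ref{thm:main} we show that (J) is always sufficient, and that
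it is necessary whenever $\La$ contains arbitrarily long arithmetic progressions with
one and the same difference. This covers every $\La$ whose set of gaps has zero
lower density, so for sparse sets of gaps the description is complete. For sets
without such progressions we prove only the sufficiency.

Condition (J) involves neither extreme points nor weights, and in many cases it can
be checked with classical tools. It holds if $\Ga$ is a $\La(1)$-set
(Theorem~\ref{thm:thin}), and if $\La$ contains a translate of the set of
non-negative differences of a set of positive density (Corollary~\ref{cor:diff}).
On the other hand, it forces a translate of $\La$ to meet every progression
$\{M,2M,\ldots,kM\}$ with a fixed $k$ and large $M$ (Theorem~\ref{thm:Fejer}).

For instance, let $\eps_j$ be a non-increasing sequence of positive numbers, and
consider the sets $\Ga=\{\ga_1<\ga_2<\ldots\}$ of positive integers such that
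\begin{equation}\label{eq:gap}
\ga_{j+1}/\ga_j\ge 1+\eps_j,\qquad j\ge 1 .
\end{equation}
Then~\eqref{eq:gap} guarantees that $\bZ_+\setminus\Ga$ is a de Leeuw--Rudin set if
and only if $\inf\eps_j>0$. When $\eps_j\to0$, it does not help to require in
addition that $\ga_j$ grow faster than a prescribed sequence. This settles the second
part of Question~\ref{quest}.

Throughout, $\|\cdot\|_p$ is the norm in $L^p(m)$, $t$ is the variable on $\bT$, and
$\Pi_+$ is the Riesz projection onto the frequencies $k\ge 0$.

\section{Preliminaries}

In what follows, $H\colon\bT\to[0,+\infty]$ is an integrable function, and
$H_A=\min(H,A)$ is its cut-off on the level $A$. Cut-offs of the logarithm of a
weight, and the outer functions they generate, are used in~\cite{BKS} to estimate
the Szeg\H{o} minimum; we need only elementary forms of this device.
We collect here the known facts on which the proofs rely.

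\subsection{}\label{ss:extreme}
If $|g|\le 1-|f|$, then $\|f\pm g\|_\infty\le1$. In the opposite direction, the
parallelogram law shows that
\begin{equation}\label{eq:par}
\|f\pm g\|_\infty\le 1 \quad\Longrightarrow\quad |g|^2\le 1-|f|^2
\quad\text{a.e. on }\bT .
\end{equation}
Since $1-|f|\le 1-|f|^2\le 2(1-|f|)$, we may replace $1-|f|$ by $1-|f|^2$
in~\eqref{eq:log}.

\subsection{}\label{ss:outer}
Let $W$ be the outer function with $|W|=e^{-H}$ on $\bT$ and
$W(0)=\exp\bigl(-\int_\bT H\dm\bigr)$. Then $|W|\le1$, and
\[
\|1-W\|_2^2\le 2-2W(0)\le 2\int_\bT H\dm .
\]
As $|1-W|\le 2$, it follows that
\begin{equation}\label{eq:outer}
\|1-W\|_s\le 2\Bigl(\int_\bT H\dm\Bigr)^{1/s},\qquad 2\le s<\infty .
\end{equation}

\subsection{}\label{ss:Szego}
Let $w$ be a bounded weight, $w\ge1$. For a finite set $I\subset\bZ$, denote by
$G_w(I)$ the Gram determinant of the functions $t^k$, $k\in I$, in $L^2(w\dm)$.
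If these functions are listed in any order, then $G_w(I)$ is the product of the
squared distances from each of them to the span of the preceding ones.

When $I$ consists of $N$ consecutive integers, $G_w(I)$ is the Toeplitz determinant
$T_N(w)$, which does not depend on the position of $I$. By Szeg\H{o}'s limit
theorem~\cite[Chapter~5]{GS},
\begin{equation}\label{eq:Szego}
\lim_{N\to\infty}\frac1N\log T_N(w)=\int_\bT\log w\dm .
\end{equation}

\subsection{}\label{ss:Lambda}
A set $E\subset\bZ$ is a {\em $\La(1)$-set} in the sense of Rudin~\cite{Rudin} if
$\|Q\|_1$ and $\|Q\|_{1/2}$ are comparable on the trigonometric polynomials $Q$ with
spectrum in $E$. Sidon sets, and in particular finite unions of Hadamard lacunary
sets, have this property, while $\bZ_+$ does not. By a theorem of Bachelis and
Ebenstein~\cite{BE}, for every $\La(1)$-set $E$ there exist $p\in(1,2]$ and $K$ such
that
\begin{equation}\label{eq:Lp}
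\|Q\|_p\le K\|Q\|_1,\qquad \spec Q\subset E .
\end{equation}
Since $|\widehat Q(n)|\le\|Q\|_1$, estimate~\eqref{eq:Lp} persists, with $2K+1$ in
place of $K$, when one point $n$ is added to $E$.

\section{The description via a Jensen-type inequality}\label{sec:main}

We call $\La$ {\em piecewise periodic} if there is $q\ge1$ such that $\La$ contains
arbitrarily long arithmetic progressions with difference $q$.

\begin{theorem}\label{thm:main}
Let $\La$ be a non-empty subset of $\bZ_+$.
\begin{itemize}
\item[{\rm (i)}] Condition {\rm (J)} holds if and only if, for every $f$ in the unit
ball of $H^\infty$ with $\log(1-|f|)\in L^1(m)$, there is a non-zero
$g\in H^\infty(\La)$ such that $\|f\pm g\|_\infty\le1$. In particular, {\rm (J)}
implies that $\La$ is a de Leeuw--Rudin set.
\item[{\rm (ii)}] A piecewise periodic set $\La$ is a de Leeuw--Rudin set if and only
if it satisfies {\rm (J)}.
\end{itemize}
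\end{theorem}

If $\Ga$ has zero lower density, then $\La$ contains arbitrarily long intervals of
integers. This gives

\begin{corollary}\label{cor:main}
Suppose that $\liminf\limits_{N\to\infty} N^{-1}\#(\Ga\cap[0,N])=0$. Then $\La$ is a
de Leeuw--Rudin set if and only if it satisfies {\rm (J)}.
\end{corollary}

The proof has two steps. First, we show that (J) decides whether every weight with
integrable logarithm majorizes a non-zero element of $H^\infty(\La)$. Then, given a
weight which does not, we construct $f\in H^\infty(\La)$ for which $1-|f|^2$ lies
below the square of this weight and still has integrable logarithm.

\subsection{Majorants}

\begin{lemma}\label{lemma:majorant}
If {\rm (J)} holds, then for every integrable $H\ge0$ there is a non-zero
$g\in H^\infty(\La)$ with $|g|\le e^{-H}$ a.e. If {\rm (J)} fails, then there is an
integrable lower semicontinuous function $H\colon\bT\to[0,+\infty]$ for which no such
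$g$ exists.
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lemma:majorant}}
Suppose that (J) holds with $n$, $\eps$ and $C$. Let $X$ be the linear space of
trigonometric polynomials $P$ with $\spec P\cap\La\subset\{n\}$. We choose the level
$A$ so that
\[
\int_\bT (H-H_A)\dm\le\eps/2,
\]
and put $v=e^{H_A-H}$. Then $0<v\le1$ a.e., and
\[
\log^+|P|\le (H-H_A)+\log^+(|P|v)\le (H-H_A)+|P|v .
\]
Hence, if $P\in X$ and $\|Pv\|_1\le\eps/2$, then $|\widehat P(n)|\le C$. By
homogeneity,
\[
|\widehat P(n)|\le \frac{2C}{\eps}\,\|Pv\|_1,\qquad P\in X .
\]
The Hahn--Banach theorem provides $b\in L^\infty(\bT)$ such that
\[
\widehat P(n)=\int_\bT P\,v\,\overline b\dm,\qquad P\in X .
\]
Put $g=bv$. Taking $P=t^k$, we see that $\widehat g(k)=0$ for $k\in\bZ\setminus\La$
and that $\widehat g(n)=1$. Besides, $|g|\le\|b\|_\infty e^{A}e^{-H}$. A small multiple
of $g$ is the function we need.

Now suppose that (J) fails. Then, for each $n\in\La$ and each $j\ge1$, there is a
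trigonometric polynomial $P_{n,j}$ such that
\[
\spec P_{n,j}\cap\La\subset\{n\},\qquad |\widehat P_{n,j}(n)|\ge j,\qquad
\int_\bT\log^+|P_{n,j}|\dm\le 2^{-n-j}.
\]
The function
\[
H=\sum_{n\in\La}\sum_{j\ge1}\log^+|P_{n,j}|
\]
is integrable. Being a sum of non-negative continuous functions, it is lower
semicontinuous. If $g\in H^\infty(\La)$ and $|g|\le e^{-H}$, then $|gP_{n,j}|\le1$,
and Parseval's identity gives
\[
j\,|\widehat g(n)|\le|\widehat g(n)\,\widehat P_{n,j}(n)|
=\Bigl|\int_\bT g\,\overline{P_{n,j}}\dm\Bigr|\le 1 .
\]
Letting $j\to\infty$, we get $\widehat g(n)=0$ for all $n\in\La$, that is, $g=0$.
\hfill$\Box$

\subsection{Functions with prescribed modulus}

The next lemma follows Aleksandrov's scheme for constructing inner functions by
adding orthogonal corrections~\cite{Aleks}. In our setting the argument is short, and
we give it in full.

\begin{lemma}\label{lemma:modulus}
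Suppose that $E\subset\bZ_+$ contains arbitrarily long intervals of integers, and
that $\phi\colon\bT\to(0,1]$ is lower semicontinuous. Then there exists
$F\in H^\infty(E)$ such that $|F|=\phi$ a.e.
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lemma:modulus}}
Starting with $F_0=0$, we construct polynomials $F_k$ with spectrum in $E$ such that
$|F_k|<\phi$ everywhere on $\bT$.

Let $F_k$ be given. The function $\psi_k=\phi-|F_k|$ is bounded, strictly positive
and lower semicontinuous. So it is the limit of an increasing sequence of strictly
positive continuous functions, and we can pick one of them, $\chi$, with
$\|\chi\|_2\ge\frac34\|\psi_k\|_2$. Approximating $\frac9{10}\chi$ uniformly, we find a
real trigonometric polynomial $Q_k$ such that
\[
0<Q_k<\psi_k,\qquad \|Q_k\|_2\ge\tfrac12\|\psi_k\|_2 .
\]
The set $E$ contains intervals of any length arbitrarily far from the origin. Hence,
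for some $N_k$, the spectrum of $t^{N_k}Q_k$ lies in $E$ and to the right of
$\spec F_k$. We put $F_{k+1}=F_k+t^{N_k}Q_k$. Then
$|F_{k+1}|\le|F_k|+Q_k<\phi$.

The terms $t^{N_k}Q_k$ are mutually orthogonal and $|F_k|\le1$, so
$\sum_k\|Q_k\|_2^2\le1$. Therefore, $F_k$ converge in $L^2(m)$ to a function $F$ with
spectrum in $E$, and
\[
\bigl\|\phi-|F|\bigr\|_2=\lim_{k\to\infty}\|\psi_k\|_2
\le2\lim_{k\to\infty}\|Q_k\|_2=0 ,
\]
as required. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proofmain}

Suppose that (J) holds, and let $f$ be as in~(i). We apply
Lemma~\ref{lemma:majorant} with $H=-\log(1-|f|)$ and obtain a non-zero
$g\in H^\infty(\La)$ with $|g|\le1-|f|$. Then $\|f\pm g\|_\infty\le1$. If $f$ itself
belongs to $H^\infty(\La)$, this means that $f$ is not an extreme point.

Suppose that (J) fails, and let $H$ be the function from the second half of
Lemma~\ref{lemma:majorant}. Let $f$ be the outer function with
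$|f|^2=1-\frac12e^{-2H}$. Then $\log(1-|f|)$ is integrable. If $g\in H^\infty(\La)$
and $\|f\pm g\|_\infty\le1$, then $|g|\le e^{-H}$ by~\eqref{eq:par}, and so $g=0$.
This proves~(i).

To prove~(ii), we have to find such an $f$ inside $H^\infty(\La)$. By the pigeonhole
principle, there are $q\ge1$ and $0\le r<q$ such that the set
\[
E=\{k\ge0\colon r+qk\in\La\}
\]
contains arbitrarily long intervals. Put
\[
H^\sharp(\zeta)=\sum_{t\colon t^q=\zeta}H(t),\qquad
\phi=\bigl(1-\tfrac12e^{-2H^\sharp}\bigr)^{1/2}.
\]
Both functions are lower semicontinuous, $\int_\bT H^\sharp\dm=q\int_\bT H\dm$, and
$H^\sharp(t^q)\ge H(t)$. We take $F$ from Lemma~\ref{lemma:modulus} and put
$f(t)=t^rF(t^q)$. Then $f$ lies in the unit ball of $H^\infty(\La)$, and
\[
1-|f(t)|^2=\tfrac12e^{-2H^\sharp(t^q)}\le e^{-2H(t)}\qquad\text{a.e. on }\bT .
\]
The equality shows that $\log(1-|f|)$ is integrable. The inequality, together
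with~\eqref{eq:par} and the choice of $H$, shows that $f$ is an extreme point.
Thus, $\La$ is not a de Leeuw--Rudin set. \hfill$\Box$

\section{Thin sets of gaps via outer functions}

We give two sufficient conditions for (J). The first one restricts the set of gaps
and asks nothing else of $\La$. The second one, in Section~\ref{sec:diff}, uses the
additive structure of $\La$ and allows the gaps to have density arbitrarily close to
one.

\begin{theorem}\label{thm:thin}
Suppose that $\Ga\subset\bZ_+$ is a $\La(1)$-set. Then $\La=\bZ_+\setminus\Ga$
satisfies {\rm (J)}, and therefore is a de Leeuw--Rudin set.
\end{theorem}

\begin{corollary}\label{cor:Hadamard}
If $\Ga$ is a Sidon set, in particular, if it satisfies~\eqref{eq:gap} with
$\inf\eps_j>0$, then the extreme points of the unit ball of
$H^\infty(\bZ_+\setminus\Ga)$ are exactly its elements that satisfy~\eqref{eq:log}.
\end{corollary}

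\subsection{Proof of Theorem~\ref{thm:thin}}

Fix any $n\in\La$. By Section~\ref{ss:Lambda}, estimate~\eqref{eq:Lp} holds for
$E=\Ga\cup\{n\}$ with some $p\in(1,2]$ and $K$. We fix $r\in(1,p)$ and define $s$ by
$1/s=1/r-1/p$, so that $2<s<\infty$. Let $B_r$ be the norm of $\Pi_+$ in $L^r(m)$,
which is finite by the M.~Riesz theorem. We choose $\eps>0$ such that
\[
2B_rK\eps^{1/s}\le\tfrac12 .
\]

Let $P$ be a trigonometric polynomial with $\spec P\cap\La\subset\{n\}$ and
$\int_\bT\log^+|P|\dm\le\eps$. Then $Q=\Pi_+P$ has spectrum in $\Ga\cup\{n\}$. Let $W$
be the outer function from Section~\ref{ss:outer} that corresponds to $H=\log^+|P|$.
Then $|WP|\le1$ on $\bT$.

The frequencies of $P-Q$ are negative, and those of $\overline W$ are non-positive.
Hence, $\Pi_+\bigl(\overline W(P-Q)\bigr)=0$, and
\[
Q=\Pi_+(\overline WP)+\Pi_+\bigl((1-\overline W)Q\bigr).
\]
For the first term we have
\[
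\|\Pi_+(\overline WP)\|_r\le\|\Pi_+(\overline WP)\|_2\le1 .
\]
For the second one, H\"older's inequality, \eqref{eq:outer} and~\eqref{eq:Lp} give
\[
\bigl\|\Pi_+\bigl((1-\overline W)Q\bigr)\bigr\|_r\le B_r\|1-W\|_s\|Q\|_p
\le 2B_rK\eps^{1/s}\|Q\|_1\le\tfrac12\|Q\|_r .
\]
Therefore, $\|Q\|_r\le2$, and $|\widehat P(n)|=|\widehat Q(n)|\le2$. This is (J) with
$C=2$, and it remains to apply Theorem~\ref{thm:main}. \hfill$\Box$

\section{Difference sets via Toeplitz determinants}\label{sec:diff}

For $D\subset\bZ$, let $\nu_N$ be the largest number of elements of $D$ in an interval
of $N$ consecutive integers. The sequence $\nu_N$ is subadditive, so
\[
\delta(D)=\lim_{N\to\infty}\frac{\nu_N}N=\inf_{N\ge1}\frac{\nu_N}N
\]
exists. This is the upper Banach density of $D$. Put
\[
\Delta(D)=\{d'-d\colon d,d'\in D,\ d'\ge d\}.
\]
The next theorem says that restricting the frequencies to $\Delta(D)$ in Szeg\H{o}'s
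minimum problem costs at most the factor $1/\delta(D)$ in the exponent.

\begin{theorem}\label{thm:diff}
Suppose that $\delta=\delta(D)>0$. Then, for every integrable $H\ge0$, there exists
$g\in L^2(m)$ such that $\spec g\subset\Delta(D)$, $\widehat g(0)=1$, and
\[
\int_\bT|g|^2e^H\dm\le\exp\Bigl(\frac1\delta\int_\bT H\dm\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:diff}
Suppose that $\La\supset n+\Delta(D)$, where $n\ge0$ and $\delta=\delta(D)>0$. Then
\[
\log|\widehat P(n)|\le\frac1\delta\int_\bT\log^+|P|\dm
\]
for every trigonometric polynomial $P$ with $\spec P\cap\La\subset\{n\}$.
Consequently, $\La$ is a de Leeuw--Rudin set.
\end{corollary}

The factor $1/\delta$ in Theorem~\ref{thm:diff} is sharp for $D=q\bZ$. In this case,
by Szeg\H{o}'s theorem, the logarithm of the minimum of the left-hand side is the
logarithmic integral of the average of $e^H$ over the rotations by $q$-th roots of
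unity. If $H$ equals $A$ on an arc of measure $a<1/q$ and vanishes elsewhere, this
is at least $qa(A-\log q)$, while $\int_\bT H\dm=aA$. It remains to let $A\to\infty$.

Two earlier ideas are related to this section. Bohr neighbourhoods, which are the
basic examples of sets containing difference sets, were used to localize the F.~and
M.~Riesz theorem by Meyer~\cite{Meyer}, and by Godefroy~\cite{Godefroy} in his study
of convergence in measure on bounded subsets of $L^1$. The averaging over $D$ in the
proof below is akin to the argument by which Chandgotia and Weiss~\cite{CW} show that
sets of return times predict processes of zero entropy.

\subsection{Proof of Theorem~\ref{thm:diff}}

Denote by $S$ the right-hand side of the inequality to be proved. Fix a positive
integer $A$, and put $w=e^{H_A}$. Given $N$, we take an interval $I$ of $N$ integers
such that $D\cap I$ has $\nu_N\ge\delta N$ elements.

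Since $w\ge1$, the distance in $L^2(w\dm)$ from $t^k$ to the span of any other
exponentials is at least $1$. We list the elements of $I$ starting with those in
$D\cap I$, and conclude from Section~\ref{ss:Szego} that
\[
1\le G_w(D\cap I)\le G_w(I)=T_N(w).
\]
Next, listing $D\cap I$ in decreasing order, we get
\[
G_w(D\cap I)=\prod_{d\in D\cap I}\operatorname{dist}^2_{L^2(w\dm)}
\bigl(t^d,\ \operatorname{span}\{t^{d'}\colon d'\in D\cap I,\ d'>d\}\bigr).
\]
One of these $\nu_N$ factors does not exceed
$T_N(w)^{1/\nu_N}\le T_N(w)^{1/(\delta N)}$. For the corresponding $d$, we subtract
from $t^d$ its best approximation and multiply the difference by $t^{-d}$. The result
is a polynomial with spectrum in $\Delta(D)$ and constant term $1$, whose squared norm
in $L^2(w\dm)$ is at most $T_N(w)^{1/(\delta N)}$. By~\eqref{eq:Szego},
\[
\lim_{N\to\infty}T_N(w)^{1/(\delta N)}
=\exp\Bigl(\frac1\delta\int_\bT H_A\dm\Bigr)\le S .
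\]
Taking $N$ large, we obtain a polynomial $g_A$ such that
\[
\spec g_A\subset\Delta(D),\qquad \widehat g_A(0)=1,\qquad
\int_\bT|g_A|^2e^{H_A}\dm\le S+\frac1A .
\]

Now we remove the cut-off. The sequence $g_A$ is bounded in $L^2(m)$, so a
subsequence converges weakly to some $g$. Clearly, $\spec g\subset\Delta(D)$ and
$\widehat g(0)=1$. For a fixed level $B$, the weight $e^{H_B}$ is bounded, and
$H_B\le H_A$ when $A\ge B$. By the weak lower semicontinuity of the norm,
$\int_\bT|g|^2e^{H_B}\dm\le S$. Letting $B\to\infty$, we finish the proof by monotone
convergence. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:diff}}

We apply Theorem~\ref{thm:diff} with $H=2\log^+|P|$, so that $|P|\le e^{H/2}$. The
spectrum of $t^ng$ lies in $\La$, and can meet that of $P$ only at $n$. Hence,
\[
|\widehat P(n)|=\Bigl|\int_\bT P\,\overline{t^ng}\dm\Bigr|
\le\Bigl(\int_\bT|g|^2e^H\dm\Bigr)^{1/2}
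\le\exp\Bigl(\frac1\delta\int_\bT\log^+|P|\dm\Bigr).
\]
Since $0\in\Delta(D)$, we have $n\in\La$. So (J) holds, and Theorem~\ref{thm:main}
applies. \hfill$\Box$

\section{A necessary condition via Fej\'er kernels}

\begin{theorem}\label{thm:Fejer}
Suppose that $\La$ satisfies {\rm (J)}. Then there exist $n\in\La$ and $k\ge1$ such
that
\begin{equation}\label{eq:meets}
\La\cap\{n+M,\,n+2M,\,\ldots,\,n+kM\}\ne\varnothing
\qquad\text{for every integer }M>n .
\end{equation}
In particular, $\La$ has positive lower density.
\end{theorem}

By Theorem~\ref{thm:main}, both conclusions hold for every piecewise periodic
de Leeuw--Rudin set. Thus, such sets are indeed thick. However, \eqref{eq:meets} can
be destroyed by very few gaps.

\begin{corollary}\label{cor:sparse}
Let $a_j$ be any sequence of positive numbers, and let $\eps_j>0$, $\eps_j\to0$.
Then there is a set of positive integers $\Ga=\{\ga_1<\ga_2<\ldots\}$ with
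\[
\ga_j\ge a_j,\qquad \ga_{j+1}/\ga_j\ge1+\eps_j,\qquad j\ge1,
\]
such that the unit ball of $H^\infty(\bZ_+\setminus\Ga)$ has an extreme point $f$
with $\log(1-|f|)\in L^1(m)$.
\end{corollary}

The same border between lacunary and almost lacunary sequences appears in the work of
Kozma and Olevskii~\cite{KO} on Menshov spectra. The use of dilated polynomials that
are small outside a small set is familiar from that theory.

\subsection{Proof of Theorem~\ref{thm:Fejer}}

Let $K_k$ be the Fej\'er kernel. Its spectrum is $\{-k,\ldots,k\}$,
$\widehat K_k(0)=1$, and
\[
0\le K_k(e^{2\pi{\rm i}\theta})
=\frac1{k+1}\Bigl(\frac{\sin\pi(k+1)\theta}{\sin\pi\theta}\Bigr)^2
\le\frac1{4(k+1)\theta^2},\qquad 0<|\theta|\le\tfrac12 .
\]
Since $\int_{-\infty}^{\infty}\log^+(a^2/\theta^2)\,{\rm d}\theta=4a$ for $a>0$, we get
\[
\int_\bT\log^+(RK_k)\dm\le2\sqrt{\frac R{k+1}},\qquad R>0 .
\]
Let $n$, $\eps$ and $C$ be as in (J). We put $R=C+1$ and choose $k$ so that the last
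bound does not exceed $\eps$.

Assume that~\eqref{eq:meets} fails for some $M>n$, and consider
\[
P(t)=R\,t^nK_k(t^M).
\]
Its frequencies are $n+iM$, $|i|\le k$. Those with $i<0$ are negative, and those with
$i>0$ are not in $\La$. Thus, $\spec P\cap\La=\{n\}$. The map $t\mapsto t^M$ preserves
$m$, so $\int_\bT\log^+|P|\dm\le\eps$. But $\widehat P(n)=R>C$, which contradicts (J).

Finally, by~\eqref{eq:meets}, each $M\in(n,N]$ produces an element of
$\La\cap[0,n+kN]$, and each element is produced by at most $k$ values of $M$. Hence,
the lower density of $\La$ is at least $k^{-2}$. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:sparse}}

We start with an integer $\ga_1\ge a_1$, arrange all pairs $(n,k)$ with $n\ge0$ and
$k\ge1$ in a sequence, and treat them one at a time.

At the step corresponding to $(n,k)$, we first append one or more terms subject to
\[
\ga_{j+1}\ge\max\{a_{j+1},\,(2+\eps_j)\ga_j\},
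\]
until the number $L$ of terms is so large that $\eps_j\le1/k$ for all $j\ge L$. Then
we take an integer $M$ larger than $n$, $2\ga_L$ and $a_{L+1},\ldots,a_{L+k}$, and put
\[
\ga_{L+i}=n+iM,\qquad 1\le i\le k .
\]
We have $\ga_{L+1}/\ga_L\ge2$, and for $1\le i<k$,
\[
\frac{\ga_{L+i+1}}{\ga_{L+i}}=1+\frac M{n+iM}\ge1+\frac1k .
\]
So the sequence $\ga_j$ has the required growth.

The differences $\ga_{j+1}-\ga_j$ are unbounded, so $\La=\bZ_+\setminus\Ga$ is
piecewise periodic with $q=1$. By construction, \eqref{eq:meets} fails for every pair
$(n,k)$. By Theorems~\ref{thm:Fejer} and~\ref{thm:main}, $\La$ is not a
de Leeuw--Rudin set. \hfill$\Box$

\section{Examples}

\subsection{Sets without infinite progressions}

The de Leeuw--Rudin sets found in~\cite{D1} all contain an infinite arithmetic
progression. This is not necessary. The set $\Ga=\{j!+j\colon j\ge1\}$ meets every
infinite progression in $\bZ_+$, and its complement is a de Leeuw--Rudin set by
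Corollary~\ref{cor:Hadamard}. Another family of examples is given by the Bohr sets.

\begin{corollary}\label{cor:Bohr}
Let $\zeta_1,\ldots,\zeta_l\in\bT$, $\eta>0$ and $n\ge0$. Every $\La\subset\bZ_+$
that contains
\[
\{n+k\colon k\ge0,\ |\zeta_i^k-1|<\eta\ \text{ for } 1\le i\le l\}
\]
is a de Leeuw--Rudin set.
\end{corollary}

Indeed, split $\bT^l$ into finitely many products of arcs of length less than $\eta$.
One of them contains $(\zeta_1^d,\ldots,\zeta_l^d)$ for all $d$ in a set $D$ with
$\delta(D)>0$, and Corollary~\ref{cor:diff} applies.

\subsection{Random sets}

\begin{corollary}\label{cor:random}
Let each non-negative integer be included in $\La$ independently with probability
$p\in(0,1)$. Then, almost surely, $\La$ is not a de Leeuw--Rudin set.
\end{corollary}

Almost surely, $\La$ contains arbitrarily long intervals. For fixed $n$ and $k$, the
progressions in~\eqref{eq:meets} with $M=(k+1)^i$, $i\ge1$, are disjoint. So, almost
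surely, infinitely many of them miss $\La$. It remains to use
Theorems~\ref{thm:Fejer} and~\ref{thm:main}.

\subsection{Gaps without long progressions}

Progressions of gaps are not the only obstruction.

\begin{corollary}\label{cor:Riesz}
There is a set $\Ga\subset\bZ_+$ without non-constant four-term arithmetic
progressions such that $\bZ_+\setminus\Ga$ is not a de Leeuw--Rudin set.
\end{corollary}

To see this, we replace the Fej\'er kernels by Riesz products. Let $(n_i,k_i)$,
$i\ge1$, run through all pairs with $n_i\ge0$ and $k_i\ge1$. For $i=1,2,\ldots$, we
choose positive integers $M_{i,1},\ldots,M_{i,k_i}$ one after another. Each of them is
taken larger than $100$ times the sum of $n_1,\ldots,n_i$ and of all the integers
$M_{i',j'}$ chosen before it. Put
\[
V_i(t)=\prod_{j=1}^{k_i}\bigl(1+\operatorname{Re}t^{M_{i,j}}\bigr).
\]
Then $V_i\ge0$ and $\widehat V_i(0)=1$. For continuous functions $u_1$ and $u_2$, the
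integral of $u_1(t)u_2(t^M)$ tends to the product of their integrals as $M\to\infty$.
Since $\int_\bT\sqrt{1+\operatorname{Re}t}\dm=2\sqrt2/\pi<0.95$, we can also arrange
that $\int_\bT\sqrt{V_i}\dm\le0.95^{k_i}$.

Let $\Ga_i$ be the set of all numbers $n_i+\sum_j\sigma_jM_{i,j}$ with
$\sigma_j\in\{-1,0,1\}$ and $\sum_j\sigma_jM_{i,j}>0$. Put $\Ga=\bigcup_i\Ga_i$ and
$\La=\bZ_+\setminus\Ga$. Then $\La$ contains arbitrarily long intervals. Every
frequency of $t^{n_i}V_i$, other than $n_i$, is either negative or in $\Ga$, and
\[
\int_\bT\log^+(RV_i)\dm\le\sqrt R\cdot0.95^{k_i},\qquad R>0 .
\]
Each $n$ occurs with arbitrarily large $k_i$, so the polynomials $R\,t^{n_i}V_i$ show
that (J) fails. By Theorem~\ref{thm:main}, $\La$ is not a de Leeuw--Rudin set.

Now let $x_1,\ldots,x_4\in\Ga$ be an arithmetic progression, and let $i$ be the largest
index for which it meets $\Ga_i$. We write
\[
x_l=\sum_j\sigma_{l,j}M_{i,j}+y_l,\qquad \sigma_{l,j}\in\{-1,0,1\},\quad
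0\le y_l\le M_{i,1}/100 .
\]
Here, the vector $\sigma_l=(\sigma_{l,j})_j$ is non-zero and $y_l=n_i$ when
$x_l\in\Ga_i$, while $\sigma_l=0$ otherwise. Because of the growth of $M_{i,j}$, the
relations $x_l-2x_{l+1}+x_{l+2}=0$ force $\sigma_l-2\sigma_{l+1}+\sigma_{l+2}=0$. A
four-term progression in $\{-1,0,1\}$ is constant. Hence, all the vectors $\sigma_l$
coincide and are non-zero, and $x_1=\ldots=x_4$.

\subsection{How badly the criterion fails}

For the sets in Corollaries~\ref{cor:sparse} and~\ref{cor:random}, the logarithm
in~\eqref{eq:log} cannot be replaced by any other function.

\begin{theorem}\label{thm:Phi}
Suppose that $\La$ contains arbitrarily long intervals, and that~\eqref{eq:meets}
fails for all $n\in\La$ and $k\ge1$. Then, for every increasing function
$\Phi\colon[1,\infty)\to[0,\infty)$, the unit ball of $H^\infty(\La)$ has an extreme
point $f$ such that $|f|<1$ a.e. and
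\[
\int_\bT\Phi\Bigl(\frac1{1-|f|}\Bigr)\dm<\infty .
\]
\end{theorem}

Indeed, for $n\in\La$ and $j\ge1$, take an open arc $I$ centered at $1$ with
$m(I)\le2^{-n-j}/(1+\Phi(4j^2))$. Choose $k$ so that
$\int_{\bT\setminus I}K_k\dm\le1/j$, and then choose $M>n$ for which the progression
in~\eqref{eq:meets} misses $\La$. The set $U_{n,j}=\{t\colon t^M\in I\}$ is open and
has measure $m(I)$. The function
\[
H=\sup_{n,j}\,(\log j)\,{\bf 1}_{U_{n,j}}
\]
is lower semicontinuous and integrable. If $g\in H^\infty(\La)$ and $|g|\le e^{-H}$,
then $|g|\le1/j$ on $U_{n,j}$ and $|g|\le1$ elsewhere, so
\[
|\widehat g(n)|=\Bigl|\int_\bT g(t)\,t^{-n}K_k(t^M)\dm(t)\Bigr|\le\frac2j .
\]
Thus, $g=0$. The construction of Section~\ref{ss:proofmain} with $q=1$ now gives an
extreme point $f$ with $1-|f|^2=\frac12e^{-2H}$. Then $(1-|f|)^{-1}\le4e^{2H}$, and the
integral in question is at most
$\Phi(4)+\sum_{n,j}\Phi(4j^2)\,m(U_{n,j})<\infty$.

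\medskip
We end with the part of Question~\ref{quest} that remains open. A one-point set is
trivially a de Leeuw--Rudin set, and it does not satisfy (J). We do not know whether
there are other exceptions, that is, whether piecewise periodicity can be dropped from
Theorem~\ref{thm:main}\,(ii) for sets with at least two elements.

\end{document}
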